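\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{coralpha}[thmalpha]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\id}{id}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbB}{\mathbb B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\Bim}{\mathsf{Bim_{fgp}}}
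\newcommand{\PQN}{\mathsf{PQN}}
\newcommand{\Disc}{\mathsf{C^*Disc}_{\cC}}
\newcommand{\Alg}{\mathsf{C^*Alg}(\cC)}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}
\newcommand{\und}[1]{\langle #1\rangle}

\begin{document}

\title{\textbf{A Short Proof of the Characterization of\\ C*-Discrete Inclusions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Hern\'andez Palomares and Nelson proved that irreducible C*-discrete inclusions are the reduced crossed products by outer actions of unitary tensor categories and connected C*-algebra objects. We give a short, self-contained proof of this equivalence of categories, including its completely positive morphisms. The tools are finite Pimsner--Popa bases, Schur's lemma, sums of squares and the Kadison--Schwarz inequality.
\end{abstract}

\section*{Introduction}

Since V.~F.~R.~Jones' work on the index \cite{Jon83}, one aim of subfactor theory has been to recover an inclusion from the bimodules it generates. In infinite index the natural setting is that of discrete subfactors \cite{ILP98}. C.~Jones and Penneys \cite{JP19} described the extremal irreducible discrete extensions of a $\rm II_1$-factor as crossed products by algebra objects in unitary tensor categories (UTCs), using the theory they had developed in \cite{JP17}. Index theory for C*-algebras goes back to Watatani \cite{Wat90}, and the C*-counterpart of the Jones--Penneys theorem is due to Hern\'andez Palomares and Nelson \cite{HPN23}. This article gives a simpler proof of their theorem.

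Let $A\subset B$ be a unital inclusion of C*-algebras with a faithful conditional expectation $E$, and complete $B$ to a Hilbert $A$-module $\cB$. The inclusion is \emph{C*-discrete} if the dualizable $A$-$A$ sub-bimodules of $\cB$ that lie in $B$ have norm-dense union in $B$. It is \emph{irreducible} if $A'\cap B=\bbC1$. Its \emph{support} $\cC_{A\subset B}$ is the UTC generated by all dualizable sub-bimodules of $\cB$. The following is \cite[Theorems A and 4.3]{HPN23}.

\begin{thmalpha}[Theorem \ref{thm:main}]\label{thm:A}
Suppose that $F\colon\cC\to\Bim(A)$ is an outer action of a UTC on a unital C*-algebra $A$ whose center is trivial. The reduced crossed product $\bbB\mapsto A\rtimes_{F,r}\bbB$ is an equivalence between
\begin{itemize}
\item the category of connected C*-algebra objects in $\mathsf{Vec}(\cC)$ and categorical ucp maps, and
\item the category of irreducible C*-discrete inclusions $A\subset B$ with $\cC_{A\subset B}\subseteq F[\cC]$ and $A$-bimodular ucp maps that preserve the expectations.
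\end{itemize}
\end{thmalpha}

\begin{coralpha}[Corollary \ref{cor:reconstruction}]
Every irreducible C*-discrete inclusion $A\subset B$ is isomorphic, together with its expectation, to the reduced crossed product of $A$ by a connected C*-algebra object over $\cC_{A\subset B}$.
\end{coralpha}

In \cite{HPN23} the algebra object of an inclusion is obtained from a C*-Frobenius reciprocity theorem and the unitary Ostrik theorem. Boundedness in the crossed product is proved by graphical calculus, and faithfulness of its expectation by comparing the operator norm with the module norm on each fgp sub-bimodule. Morphisms are treated with a categorical Stinespring dilation. Hataishi and Hern\'andez Palomares \cite{HHP25} have since extended the theorem to non-irreducible inclusions, a generality we do not pursue. Their faithfulness theorem also rests on Pimsner--Popa inequalities and a local comparison of the two norms.

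We need neither reciprocity, module categories and dilations, nor a comparison of norms on the crossed product. Three observations about the algebraic crossed product $D$ take their place.
\begin{enumerate}[label=(\roman*)]
\item Any finite subset of $D$ lies in the range of a single element of $\bbB$, and positive elements of $\bbB$ evaluate to matrices $Y^*Y$ over $D$ (Lemma \ref{lem:squares}). This shows both that $D$ has a universal completion $C^*(D)$ and that categorical ucp maps induce ucp maps on it.
\item The left ideal $N=\{x\in C^*(D):E(x^*x)=0\}$ is self-adjoint, by one identity involving a finite basis. So $C^*(D)/N$ is the reduced crossed product, and its expectation is faithful by construction (Proposition \ref{prop:reduced}).
\item By the Kadison--Schwarz inequality, an expectation-preserving ucp map into an algebra with a faithful expectation annihilates $N$ (Lemma \ref{lem:functor}).
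\end{enumerate}
The only estimate of index type left is a bound on multiplicities, which we prove in a few lines. Apart from textbook facts on C*-algebras and Hilbert modules, we quote only (B1)--(B3) below.

Several ingredients have precedents. The algebra $D$, its universal completion and the two natural isomorphisms $\delta$ and $\kappa$ come from \cite{JP19}, as does the statement of the multiplicity bound \cite[Proposition 2.8]{JP19}. Universal completions of such graded algebras are also used in Tannaka--Krein duality for actions \cite{PR08,DCY13,Nes14}, and recently in \cite[Appendix A]{GKN26}. Observation (ii) adapts Exel's description of the reduced algebra of a Fell bundle \cite[Chapter 19]{Exe17}. In the terminology of Kwa\'sniewski and Meyer \cite[\S3]{KM21}, it says that $E$ is symmetric. Passing from sums of squares to C*-completions is a standard technique; see \cite{Oza13}. What we add is the way these ideas combine into a direct proof.

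\tableofcontents

\section{Preliminaries}

\subsection{Dualizable bimodules}

Throughout, $A$ is a unital C*-algebra with trivial center. A \textbf{correspondence} is a right Hilbert $A$-module with a unital left action of $A$ by adjointable operators, and $\boxtimes$ is the interior tensor product. A \textbf{bimodule map} is any linear map commuting with both actions of $A$; continuity is not assumed. The dualizable, or \textbf{fgp}, correspondences and their adjointable bimodule maps form a UTC $\Bim(A)$ with unit $A$. We use the following standard facts; see \cite{KPW04} for the first two and \cite{LR97} for the third.

\begin{enumerate}[label=(B\arabic*)]
\item Each $K\in\Bim(A)$ has a finite \textbf{basis} $(u_i)$, meaning that $\xi=\sum_iu_i\ip{u_i}{\xi}$ for all $\xi\in K$. Hence every right $A$-linear map from $K$ to a Hilbert $A$-module is adjointable, and $K\boxtimes L$ is the algebraic balanced tensor product.

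\item The conjugate bimodule $\bar K$, with $a\bar\xi b=\overline{b^*\xi a^*}$, belongs to $\Bim(A)$. Its inner product comes from a left inner product on $K$. It is dual to $K$ through
\[
\ev_K(\bar\xi\boxtimes\eta)=\ip{\xi}{\eta},\qquad \coev_K(1)=\sum_iu_i\boxtimes\bar u_i .
\]
The conjugate of a morphism $t$ is $\bar t\colon\bar\xi\mapsto\overline{t\xi}$. We identify $\bar{\bar K}=K$, $\overline{K\boxtimes L}=\bar L\boxtimes\bar K$ and $\bar A=A$ in the obvious way.

\item Each $K$ has a finite \textbf{decomposition}: isometries $s_k\colon c_k\to K$ with $c_k$ simple and $\sum_ks_ks_k^*=1$. Endomorphisms of a simple object are scalars, and morphisms between non-isomorphic simple objects vanish (Schur's lemma).
\end{enumerate}
Since the vector $\coev_K(1)$ commutes with $A$, the element
\[
\lambda_K:=\ip{\coev_K(1)}{\coev_K(1)}=\sum_i\ip{\bar u_i}{\bar u_i}
\]
is central. It is therefore a scalar, and it is positive when $K\neq0$.

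An \textbf{outer action} is a fully faithful unitary tensor functor $F\colon\cC\to\Bim(A)$. It is a unitary tensor equivalence onto the full subcategory $F[\cC]$ of objects isomorphic to some $F(c)$, and all the notions below are transported by this equivalence. For conjugates this is because $F(\bar c)$ and $\overline{F(c)}$ are both dual to $F(c)$, hence canonically isomorphic. \emph{We therefore assume from now on that $\cC=F[\cC]$}, and drop $F$ from the notation. Thus $\cC$ is a full subcategory of $\Bim(A)$ closed under isomorphism, $\boxtimes$, conjugates, finite direct sums and subobjects. Fix representatives $\Irr(\cC)\ni A$ for its simple objects.

\subsection{C*-algebra objects}

We recall the definitions of \cite{JP17}. An object of $\mathsf{Vec}(\cC)$ is a contravariant linear functor $\bbB$ from $\cC$ to vector spaces. For $t\colon K\to L$ and $f\in\bbB(L)$ we write $ft:=\bbB(t)(f)\in\bbB(K)$.

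\begin{defn}
A \textbf{$*$-algebra object} is such a functor with natural, associative, bilinear products $\bbB(K)\times\bbB(L)\to\bbB(K\boxtimes L)$, a unit $\iota\in\bbB(A)$, and conjugate-linear maps $\bbB(K)\ni f\mapsto\bar f\in\bbB(\bar K)$ satisfying
\[
\overline{ft}=\bar f\,\bar t,\qquad \bar{\bar f}=f,\qquad \overline{f\cdot g}=\bar g\cdot\bar f,\qquad \bar\iota=\iota .
\]
It determines a $*$-category $\cM=\cM_\bbB$ with the same objects as $\cC$ and $\cM(K,L)=\bbB(\bar L\boxtimes K)$. For $T\in\cM(K,L)$ and $S\in\cM(L,M)$,
\[
S\circ T=(S\cdot T)(\id_{\bar M}\boxtimes\coev_L\boxtimes\id_K),\qquad T^\dagger=\bar T,\qquad 1_K=\iota\ev_K .
\]
We call $\bbB$ a \textbf{C*-algebra object} if $\cM$ is a C*-category. As $\cM$ has direct sums, this just means that every $\cM(K,K)$ is a C*-algebra. We call $\bbB$ \textbf{connected} if $\bbB(A)$ is one-dimensional.
\end{defn}

For $f\in\bbB(K)$, the symbol $\|f\|$ denotes its norm in $\cM(K,A)=\bbB(K)$. In particular $\|\bar f\|$ is computed in $\cM(\bar K,A)$.

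\begin{defn}
A \textbf{categorical ucp map} $\theta\colon\bbB\to\bbB'$ is a natural transformation with $\theta(\iota)=\iota$ and $\theta(\bar f)=\overline{\theta(f)}$ that is positive on every $\cM(K,K)$. The connected C*-algebra objects and these maps form the category $\Alg$.
\end{defn}

\section{Inclusions of C*-algebras}

\subsection{Discrete inclusions}

Let $A\subset B$ be a unital inclusion with a faithful conditional expectation $E_B$. Let $\cB$ be the completion of $B$ for the inner product $E_B(x^*y)$, and let $b\mapsto b\Omega$ be the canonical injection of $B$ into $\cB$.

\begin{defn}[\cite{HPN23}]
The \textbf{projective quasi-normalizer} $\PQN(A\subset B)$ consists of those $b\in B$ with $b\Omega\in K\subset B\Omega$ for some fgp sub-bimodule $K$ of $\cB$. The inclusion is \textbf{C*-discrete} if this set is norm-dense in $B$.

The objects of the category $\Disc$ are the irreducible C*-discrete inclusions $A\subset B$ with $\cC_{A\subset B}\subseteq\cC$; this last condition says that every fgp sub-bimodule of $\cB$ belongs to $\cC$. Its morphisms are the $A$-bimodular ucp maps $\psi\colon B\to B'$ with $E_{B'}\psi=E_B$.
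\end{defn}

\subsection{The underlying C*-algebra object}

Let $R$ be any $*$-algebra containing $A$ as a unital $*$-subalgebra. For $K\in\cC$, let $\und R(K)$ be the space of bimodule maps $K\to R$. Let $\iota\colon A\to R$ be the inclusion, and put
\[
(ft)(\xi)=f(t\xi),\qquad (f\cdot g)(\xi\boxtimes\eta)=f(\xi)g(\eta),\qquad \bar f(\bar\xi)=f(\xi)^* .
\]
The $*$-algebra axioms for $R$ make $\und R$ a $*$-algebra object. Substituting (B2) into the definition of $\cM$ gives
\begin{equation}\label{eq:kernels}
\begin{gathered}
(S\circ T)(\bar\zeta\boxtimes\xi)=\sum_iS(\bar\zeta\boxtimes u_i)\,T(\bar u_i\boxtimes\xi),\\
T^\dagger(\bar\xi\boxtimes\eta)=T(\bar\eta\boxtimes\xi)^*,\qquad 1_K(\bar\xi\boxtimes\eta)=\ip{\xi}{\eta},
\end{gathered}
\end{equation}
where $(u_i)$ is a basis of the target of $T$. In particular, for $f\in\cM(K,A)$ and a basis $(u_i)$ of $K$,
\begin{equation}\label{eq:rankone}
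(f^\dagger\circ f)(\bar\xi\boxtimes\eta)=f(\xi)^*f(\eta),\qquad (f\circ f^\dagger)(1)=\sum_if(u_i)f(u_i)^* .
\end{equation}

\begin{lem}\label{lem:underlying}
The assignments $B\mapsto\und B$ and $\und\psi(f):=\psi f$ define a functor $\Disc\to\Alg$.
\end{lem}

\begin{proof}
Fix $K\in\cC$ with basis $u_1,\dots,u_n$. For $T\in\cM_{\und B}(K,K)$ let $\hat T\in M_n(B)$ have entries $T(\bar u_i\boxtimes u_j)$. By \eqref{eq:kernels}, $T\mapsto\hat T$ is a $*$-homomorphism. The formula
\[
T(\bar\xi\boxtimes\eta)=\sum_{i,j}\ip{\xi}{u_i}\,\hat T_{ij}\,\ip{u_j}{\eta}
\]
shows that it is injective. Its range is closed: if $\hat T_m$ converges, then by the same formula $T_m$ converges pointwise, and a pointwise limit of bimodule maps is a bimodule map. So $\cM_{\und B}(K,K)$ is a C*-algebra, in which $T\ge0$ if and only if $\hat T\ge0$.

The object $\und B$ is connected because $f\mapsto f(1)$ identifies $\und B(A)$ with $A'\cap B$. Finally, $\und\psi$ is natural, preserves $\iota$ and conjugation, and acts on $\hat T$ by applying $\psi$ to each entry. It is positive because $\psi$ is completely positive.
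\end{proof}

\section{Crossed products by UTC-actions}

In this section $\bbB$ is a fixed connected C*-algebra object and $\cM=\cM_\bbB$.

\subsection{The algebraic crossed product}

\begin{construction}\label{con:D}
Put
\[
D=\bigoplus_{c\in\Irr(\cC)}D_c,\qquad D_c=c\otimes_\bbC\bbB(c),
\]
an algebraic direct sum. For $f\in\bbB(K)$ and $\xi\in K$, choose a decomposition $s_k\colon c_k\to K$ with $c_k\in\Irr(\cC)$ and set
\[
f[\xi]:=\sum_ks_k^*\xi\otimes fs_k\in D .
\]
Let $t\colon K\to L$ be a morphism, $g\in\bbB(L)$, and $(r_l)$ such a decomposition of $L$. Each $r_l^*ts_k$ is zero or a scalar, so
\[
\sum_ks_k^*\xi\otimes gts_k=\sum_{k,l}s_k^*\xi\otimes gr_l(r_l^*ts_k)=\sum_{k,l}(r_l^*ts_k)s_k^*\xi\otimes gr_l=\sum_lr_l^*t\xi\otimes gr_l .
\]
Taking $t=\id$ shows that $f[\xi]$ does not depend on the decomposition. In general we obtain
\begin{equation}\label{eq:balanced}
(gt)[\xi]=g[t\xi].
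\end{equation}
Conversely, a bilinear expression $\beta(f,\xi)$ with $\beta(gt,\xi)=\beta(g,t\xi)$ satisfies $\beta(f,\xi)=\sum_k\beta(fs_k,s_k^*\xi)$. So $f[\xi]\mapsto\beta(f,\xi)$ is a well-defined linear map on $D$, and likewise in the conjugate-linear case. By naturality we may therefore define
\[
f[\xi]\,g[\eta]:=(f\cdot g)[\xi\boxtimes\eta],\qquad f[\xi]^*:=\bar f[\bar\xi].
\]
The axioms for $\bbB$ say that these operations make $D$ a $*$-algebra with unit $\iota[1]$. The map $a\mapsto\iota[a]$ identifies $A$ with the $*$-subalgebra $D_A$, and $af[\xi]b=f[a\xi b]$. We write $E\colon D\to A$ for the projection onto $D_A$, which is a bimodule map.
\end{construction}

This is the algebra of \cite[Construction 3.4]{HPN23}. By the way its operations are defined,
\[
\kappa\colon\bbB\to\und D,\qquad \kappa(f)=f[\,\cdot\,],
\]
is a homomorphism of $*$-algebra objects. Hence \eqref{eq:kernels} and \eqref{eq:rankone} hold for morphisms of $\cM$, with square brackets. Let $\Sigma^2$ be the set of finite sums of elements $y^*y$ with $y\in D$.

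\begin{lem}\label{lem:squares}
\begin{enumerate}[label=(\arabic*)]
\item Given $x_1,\dots,x_n\in D$, there are $K\in\cC$, $f\in\bbB(K)$ and $\xi_1,\dots,\xi_n\in K$ with $x_k=f[\xi_k]$ for all $k$.
\item If $T\in\cM(K,K)$ is positive and $\xi_1,\dots,\xi_n\in K$, then $\big(T[\bar\xi_k\boxtimes\xi_l]\big)_{k,l}=Y^*Y$ for a rectangular matrix $Y$ over $D$.
\item For each $x\in D$ there is $r\ge0$ with $r^2-x^*x\in\Sigma^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The $x_k$ are sums of finitely many terms $f_l[\eta_l]$ with $\eta_l\in K_l$. Let $K=\bigoplus_lK_l$, with inclusions $s_l$, and let $f=\sum_lf_ls_l^*$. Then $f_l[\eta_l]=f[s_l\eta_l]$ by \eqref{eq:balanced}, and $f[\,\cdot\,]$ is additive.

(2) Write $T=S^\dagger\circ S$ with $S\in\cM(K,K)$. By \eqref{eq:kernels} we can take $Y_{il}=S[\bar u_i\boxtimes\xi_l]$.

(3) Write $x=f[\xi]$. Applying (2) to $T=\|f\|^21_K-f^\dagger\circ f$ gives $\|f\|^2\ip{\xi}{\xi}-x^*x\in\Sigma^2$. As $\|\xi\|^2-\ip{\xi}{\xi}$ is a positive element of $A$, it lies in $\Sigma^2$ too. So $r=\|f\|\,\|\xi\|$ works.
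\end{proof}

\begin{lem}\label{lem:orthogonality}
Let $K,L\in\cC$ be simple, and let $f\in\bbB(K)$, $g\in\bbB(L)$, $\xi\in K$, $\eta\in L$.
\begin{enumerate}[label=(\arabic*)]
\item If $K\not\cong L$ then $E(f[\xi]^*g[\eta])=0$. If $K=L$ then
\[
E(f[\xi]^*g[\eta])=(f\mid g)\ip{\xi}{\eta},
\]
where $(\,\cdot\mid\cdot\,)$ is a scalar inner product on $\bbB(K)$.
\item The form $E(x^*y)$ is a positive definite $A$-valued inner product on $D$.
\item $\dim\bbB(K)\le\lambda_K\lambda_{\bar K}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $(u_i)$ be a basis of $K$ and define $t\colon L\to K$ by $t\eta=\sum_iu_iE(f[u_i]^*g[\eta])$. Then $\ip{\xi}{t\eta}=E(f[\xi]^*g[\eta])$, and this identity shows that $t$ is a bimodule map. Schur's lemma gives both formulas, with $(\,\cdot\mid\cdot\,)$ sesquilinear.

By connectedness $f\circ f^\dagger=\|f\|^2\iota$. So \eqref{eq:rankone} reads $\|f\|^2=\sum_i\bar f[\bar u_i]^*\bar f[\bar u_i]$. Apply $E$, and then exchange the roles of $f$ and $\bar f$:
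\begin{equation}\label{eq:norms}
\|f\|^2=\lambda_K(\bar f\mid\bar f),\qquad \|\bar f\|^2=\lambda_{\bar K}(f\mid f).
\end{equation}
The second identity shows that $(f\mid f)>0$ for $f\ne0$.

(2) Write $x=\sum_{c,a}f_{c,a}[\xi_{c,a}]$, where $(f_{c,a})_a$ is a finite orthonormal family in $\bbB(c)$ for each $c\in\Irr(\cC)$. By (1), $E(x^*x)=\sum_{c,a}\ip{\xi_{c,a}}{\xi_{c,a}}$.

(3) Since $\cM(A,A)=\bbC$, the form $f\circ g^\dagger$ is another inner product on $\bbB(K)$. Let $f_1,\dots,f_m$ be orthonormal for it. Then $1_K-\sum_af_a^\dagger\circ f_a$ is a projection, so $\ip{\xi}{\xi}-\sum_af_a[\xi]^*f_a[\xi]\in\Sigma^2$ by Lemma \ref{lem:squares}(2). Applying $E$ with $\xi\ne0$ gives
\[
\sum_a(f_a\mid f_a)\le1 .
\]
The case $m=1$ says that $(h\mid h)\le\|h\|^2$ for every $h$ in the fiber over any simple object. Using this for $h=\bar f_a$ together with \eqref{eq:norms},
\[
1=\lambda_K(\bar f_a\mid\bar f_a)\le\lambda_K\|\bar f_a\|^2=\lambda_K\lambda_{\bar K}(f_a\mid f_a).
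\]
Summing over $a$ gives $m\le\lambda_K\lambda_{\bar K}$.
\end{proof}

Thus the $D_c$ are mutually orthogonal. An orthonormal basis of $\bbB(c)$ identifies $D_c$ unitarily with $c^{\oplus n_c}$, where $n_c=\dim\bbB(c)<\infty$. The Hilbert module completion of $D$ is therefore
\begin{equation}\label{eq:PW}
\cB=\overline{\bigoplus_{c\in\Irr(\cC)}}D_c\Omega,\qquad D_c\Omega\cong c^{\oplus n_c}.
\end{equation}

\subsection{The reduced crossed product}

Put $\|x\|_u=\sup_\pi\|\pi(x)\|$, where $\pi$ runs over the unital $*$-representations of $D$ by bounded operators on Hilbert spaces. This is finite by Lemma \ref{lem:squares}(3). Let $C^*(D)$ be the Hausdorff completion of $D$ for this C*-seminorm.

\begin{lem}\label{lem:extension}
Let $\phi$ be a unital linear map from $D$ to a unital C*-algebra. Suppose that $\big(\phi(x_k^*x_l)\big)_{k,l}\ge0$ for all $x_1,\dots,x_n\in D$. Then $\phi$ induces a ucp map on $C^*(D)$.
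\end{lem}

\begin{proof}
Let $\rho$ be a state on the target. Then $\rho\phi$ is a unital positive functional on $D$. If $r^2-x^*x\in\Sigma^2$, then $\rho\phi(y^*x^*xy)\le r^2\rho\phi(y^*y)$ for all $y\in D$. So the GNS representation of $\rho\phi$ is by bounded operators, and $|\rho\phi(x)|\le\|x\|_u$. Hence $\|\phi(x)\|\le2\|x\|_u$, and $\phi$ extends continuously. The hypothesis passes to $C^*(D)$ by density, and there it is equivalent to complete positivity.
\end{proof}

Gram matrices in a Hilbert module are positive \cite[Lemma 4.2]{Lan95}. So the lemma applies to $E$, and yields a conditional expectation $E\colon C^*(D)\to A$.

The \textbf{reduced crossed product} $A\rtimes_r\bbB$ is, by definition, the norm closure of $D$ acting on $\cB$ by left multiplication. The next proposition shows in particular that this action is bounded.

\begin{prop}\label{prop:reduced}
The set $N=\{x\in C^*(D):E(x^*x)=0\}$ is a closed two-sided ideal, and
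\[
A\rtimes_r\bbB=C^*(D)/N .
\]
This algebra contains $D$, and $E$ descends to a faithful conditional expectation on it.
\end{prop}

\begin{proof}
By the Cauchy--Schwarz inequality and density, $x\in N$ if and only if $E(yx)=0$ for all $y\in D$. So $N$ is a closed left ideal, and it suffices to prove that $N^*\subset N$.

Fix $c\in\Irr(\cC)$, an element $y\in D_c$, and a finite basis $(w_j)$ of $D_c\cong c^{\oplus n_c}$. The component of $x\in D$ in $D_c$ is $\sum_jw_jE(w_j^*x)$. For $c'\ne c$ we have $E(D_{c'}D_c^*)=0$, by Lemma \ref{lem:orthogonality}(1) applied to the conjugates of $c'$ and $c$. Therefore
\begin{equation}\label{eq:symmetry}
E(xy^*)=\sum_jE\big(w_j\,E(w_j^*x)\,y^*\big)
\end{equation}
for all $x\in D$, and by continuity for all $x\in C^*(D)$. If $x\in N$, the right-hand side vanishes. Taking adjoints and letting $c$ vary gives $E(yx^*)=0$ for all $y\in D$. So $x^*\in N$.

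Since $E$ vanishes on $N$, it descends to $B=C^*(D)/N$, where it is faithful by the definition of $N$. The map $D\to B$ is injective by Lemma \ref{lem:orthogonality}(2). As $D$ is dense in $B$, the Hilbert module completion of $B$ is $\cB$. Left multiplication of $B$ on $\cB$ is faithful because $E$ is, so it is isometric. Its image is the closure of $D$.
\end{proof}

\subsection{Discreteness of the crossed product}

\begin{prop}\label{prop:kappa}
Let $B=A\rtimes_r\bbB$.
\begin{enumerate}[label=(\arabic*)]
\item Every bimodule map from an object of $\Bim(A)$ to $\cB$ has range in $D\Omega$, and $\PQN(A\subset B)=D$.
\item The map $\kappa\colon\bbB\to\und B$, $f\mapsto f[\,\cdot\,]$, is an isomorphism of $*$-algebra objects.
\item The inclusion $A\subset B$ belongs to $\Disc$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K\in\Bim(A)$ be simple and let $g\colon K\to\cB$ be a bimodule map. Apply Schur's lemma to the components of $g$ in \eqref{eq:PW}. If $K\notin\cC$, then $g=0$. If $K=c\in\Irr(\cC)$, then $g$ has $n_c$ scalar components in $D_c\Omega$ and its other components vanish. In that case $g=f[\,\cdot\,]\Omega$ for a unique $f\in\bbB(c)$.

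Decomposing an arbitrary fgp bimodule into simple ones, we get the first assertion of (1), and hence $\PQN(A\subset B)\subset D$. We also see that every fgp sub-bimodule of $\cB$ belongs to $\cC$. Conversely $D\subset\PQN(A\subset B)$, since any finite sum of the $D_c\Omega$ is fgp and lies in $B\Omega$. In particular the inclusion is C*-discrete.

Since $b\mapsto b\Omega$ is injective, the first paragraph also shows that $\kappa$ is bijective on simple objects. By (B3) and naturality it is bijective on all objects, which proves (2). Finally $A'\cap B\cong\und B(A)\cong\bbB(A)=\bbC\iota$, which completes (3).
\end{proof}

\section{Characterization of C*-discrete inclusions}

\begin{thm}[Theorem \ref{thm:A}]\label{thm:main}
The reduced crossed product extends to a functor $A\rtimes_r-\colon\Alg\to\Disc$, and there are natural isomorphisms
\[
\kappa\colon\bbB\to\und{A\rtimes_r\bbB},\qquad \delta\colon A\rtimes_r\und B\to B .
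\]
Their components are isomorphisms of $*$-algebra objects and of C*-algebras, respectively.
\end{thm}

\subsection{The crossed product functor}

\begin{lem}\label{lem:functor}
For every categorical ucp map $\theta\colon\bbB\to\bbB'$ in $\Alg$ there is a unique morphism $A\rtimes\theta\colon A\rtimes_r\bbB\to A\rtimes_r\bbB'$ in $\Disc$ with
\[
(A\rtimes\theta)(f[\xi])=\theta(f)[\xi].
\]
\end{lem}

\begin{proof}
By naturality of $\theta$, the formula defines a linear map $\Theta\colon D\to A\rtimes_r\bbB'$. It is unital and bimodular. It preserves the grading by $\Irr(\cC)$ and fixes $A$, so $E\Theta=E$.

Given $x_1,\dots,x_n\in D$, write $x_k=f[\xi_k]$ as in Lemma \ref{lem:squares}(1). By \eqref{eq:rankone},
\[
\Theta(x_k^*x_l)=\theta(f^\dagger\circ f)[\bar\xi_k\boxtimes\xi_l].
\]
Since $\theta(f^\dagger\circ f)\ge0$, these entries form a positive matrix by Lemma \ref{lem:squares}(2) for $\bbB'$. So Lemma \ref{lem:extension} gives a ucp map $\Theta\colon C^*(D)\to A\rtimes_r\bbB'$, which is still bimodular and satisfies $E\Theta=E$.

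For $x\in N$, the Kadison--Schwarz inequality gives
\[
0\le E\big(\Theta(x)^*\Theta(x)\big)\le E\big(\Theta(x^*x)\big)=E(x^*x)=0 .
\]
The expectation on $A\rtimes_r\bbB'$ is faithful, so $\Theta(x)=0$. Thus $\Theta$ descends to a ucp map on $C^*(D)/N=A\rtimes_r\bbB$. Uniqueness follows from the density of $D$.
\end{proof}

By uniqueness, $\theta\mapsto A\rtimes\theta$ respects identities and composition. With Proposition \ref{prop:kappa}(3), this gives the functor $A\rtimes_r-$.

\subsection{Proof of Theorem \ref{thm:A}}

\begin{lem}\label{lem:delta}
For $(A\subset B)\in\Disc$, the formula $\delta(f[\xi])=f(\xi)$ defines a $*$-isomorphism $A\rtimes_r\und B\to B$ that fixes $A$ and preserves the expectations.
\end{lem}

\begin{proof}
Let $D$ be the algebraic crossed product of $\und B$. Comparing the operations of $D$ with those of $\und B$, we see that the formula defines a $*$-homomorphism $\delta\colon D\to B$ that fixes $A$. If $c\in\Irr(\cC)\setminus\{A\}$ and $f\in\und B(c)$, then the bimodule map $E_Bf\colon c\to A$ vanishes by Schur's lemma. Hence $E_B\delta=E$.

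By the definition of $\|\cdot\|_u$, the map $\delta$ extends to $C^*(D)$. There $E_B(\delta(x)^*\delta(x))=E(x^*x)$, so $\ker\delta=N$ because $E_B$ is faithful. Thus $\delta$ descends to an injective $*$-homomorphism on $A\rtimes_r\und B$.

Let $b\in\PQN(A\subset B)$, say $b\Omega\in K\subset B\Omega$ with $K$ fgp. Then $K\in\cC$, and $f\colon x\Omega\mapsto x$ is an element of $\und B(K)$ with $\delta(f[b\Omega])=b$. So the range of $\delta$ is dense by C*-discreteness. It is also closed, and hence equals $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The two functors are given by Lemmas \ref{lem:underlying} and \ref{lem:functor}. By Proposition \ref{prop:kappa}(2), $\kappa$ induces a $*$-isomorphism on each $\cM(K,K)$, so it is invertible in $\Alg$. By Lemma \ref{lem:delta}, $\delta$ is invertible in $\Disc$. For morphisms $\theta$ and $\psi$ we have
\begin{align*}
\big(\und{A\rtimes\theta}\kappa(f)\big)(\xi)&=\theta(f)[\xi]=\kappa(\theta(f))(\xi),\\
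\psi\big(\delta(f[\xi])\big)&=\psi(f(\xi))=\delta\big((A\rtimes\und\psi)(f[\xi])\big).
\end{align*}
The first line is the naturality of $\kappa$. The second is the naturality of $\delta$ on a dense subalgebra, and hence everywhere.
\end{proof}

\section{Applications and an example}

\begin{cor}\label{cor:reconstruction}
Let $A\subset B$ be an irreducible C*-discrete inclusion, and form $\und B$ over $\cC=\cC_{A\subset B}$. Then $\delta\colon A\rtimes_r\und B\to B$ is an isomorphism of inclusions with expectation. It maps the algebraic crossed product onto $\PQN(A\subset B)$, which is therefore a $*$-algebra. Moreover, every bimodule map from an fgp bimodule to $\cB$ has range in $B\Omega$.
\end{cor}

\begin{proof}
The center of $A$ is trivial because it lies in $A'\cap B$. Apply Lemma \ref{lem:delta} and Proposition \ref{prop:kappa}(1).
\end{proof}

The last assertion identifies $\und B(K)$ with the space of adjointable bimodule maps $K\to\cB$, which is how \cite{HPN23} defines the underlying algebra object. So both functors in Theorem \ref{thm:main} agree with the ones used there.

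\begin{ex}
Let a discrete group $\Gamma$ act on $A$ so that the associated action of the category of finite-dimensional $\Gamma$-graded Hilbert spaces is outer. Let $\bbB$ be the group algebra object, so that $A\rtimes_r\bbB=A\rtimes_r\Gamma$. A natural endomorphism of $\bbB$ is a function $\varphi\colon\Gamma\to\bbC$. For $K=g_1\oplus\dots\oplus g_n$, it acts on $\cM(K,K)\cong M_n(\bbC)$ as Schur multiplication by $(\varphi(g_k^{-1}g_l))_{k,l}$. So the categorical ucp maps $\bbB\to\bbB$ are the normalized positive definite functions. Lemma \ref{lem:functor} then produces the familiar ucp multipliers $au_g\mapsto\varphi(g)au_g$ of $A\rtimes_r\Gamma$, without Fell's absorption principle.
\end{ex}

\begin{thebibliography}{KPW04}
\setlength{\itemsep}{0pt}

\bibitem[DCY13]{DCY13} K.~De Commer and M.~Yamashita, \emph{Tannaka--Krein duality for compact quantum homogeneous spaces. I. General theory}, Theory Appl. Categ. \textbf{28} (2013), 1099--1138.

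\bibitem[Exe17]{Exe17} R.~Exel, \emph{Partial dynamical systems, Fell bundles and applications}, Math. Surveys Monogr. 224, Amer. Math. Soc., 2017.

\bibitem[GKN26]{GKN26} S.~Gir\'on Pacheco, K.~Kitamura and R.~Neagu, \emph{Quasicentral approximation properties for actions of unitary tensor categories}, arXiv:2612.07496.

\bibitem[HHP25]{HHP25} L.~Hataishi and R.~Hern\'andez Palomares, \emph{Inclusions of operator algebras from tensor categories: beyond irreducibility}, arXiv:2504.05247.

\bibitem[HPN23]{HPN23} R.~Hern\'andez Palomares and B.~Nelson, \emph{Discrete inclusions of C*-algebras}, arXiv:2305.05072.

\bibitem[ILP98]{ILP98} M.~Izumi, R.~Longo and S.~Popa, \emph{A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras}, J. Funct. Anal. \textbf{155} (1998), 25--63.

\bibitem[Jon83]{Jon83} V.~F.~R.~Jones, \emph{Index for subfactors}, Invent. Math. \textbf{72} (1983), 1--25.

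\bibitem[JP17]{JP17} C.~Jones and D.~Penneys, \emph{Operator algebras in rigid C*-tensor categories}, Comm. Math. Phys. \textbf{355} (2017), 1121--1188.

\bibitem[JP19]{JP19} C.~Jones and D.~Penneys, \emph{Realizations of algebra objects and discrete subfactors}, Adv. Math. \textbf{350} (2019), 588--661.

\bibitem[KM21]{KM21} B.~K.~Kwa\'sniewski and R.~Meyer, \emph{Essential crossed products for inverse semigroup actions: simplicity and pure infiniteness}, Doc. Math. \textbf{26} (2021), 271--335.

\bibitem[KPW04]{KPW04} T.~Kajiwara, C.~Pinzari and Y.~Watatani, \emph{Jones index theory for Hilbert C*-bimodules and its equivalence with conjugation theory}, J. Funct. Anal. \textbf{215} (2004), 1--49.

\bibitem[Lan95]{Lan95} E.~C.~Lance, \emph{Hilbert C*-modules}, London Math. Soc. Lecture Note Ser. 210, Cambridge Univ. Press, 1995.

\bibitem[LR97]{LR97} R.~Longo and J.~E.~Roberts, \emph{A theory of dimension}, K-Theory \textbf{11} (1997), 103--159.

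\bibitem[Nes14]{Nes14} S.~Neshveyev, \emph{Duality theory for nonergodic actions}, M\"unster J. Math. \textbf{7} (2014), 413--437.

\bibitem[Oza13]{Oza13} N.~Ozawa, \emph{About the Connes embedding conjecture: algebraic approaches}, Jpn. J. Math. \textbf{8} (2013), 147--183.

\bibitem[PR08]{PR08} C.~Pinzari and J.~E.~Roberts, \emph{A duality theorem for ergodic actions of compact quantum groups on C*-algebras}, Comm. Math. Phys. \textbf{277} (2008), 385--421.

\bibitem[Wat90]{Wat90} Y.~Watatani, \emph{Index for C*-subalgebras}, Mem. Amer. Math. Soc. \textbf{83} (1990), no.~424.

\end{thebibliography}

\end{document}
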